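\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\am}{{\bar\alpha}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}

\title{\bf A short proof of the invariance principle\\ for long-range self-avoiding walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Heydenreich proved that spread-out self-avoiding walk with step weights decaying like $|x|^{-d-\alpha}$ has a Brownian ($\alpha\ge2$) or $\alpha$-stable ($\alpha<2$) scaling limit when $d>2(\alpha\wedge2)$. We give a short proof, which includes the derivation and the convergence of the lace expansion. A single discrete Volterra equation yields both the finite-dimensional distributions and tightness, with no fractional derivatives and no Tauberian theorem. The proof also covers the borderline case $d=4$, $\alpha=2$.}
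\end{quote}

\hrule

\section{Introduction and results}

\subsection{The model}

Let $S_n=\xi_1+\dots+\xi_n$ be a random walk on $\Zd$ whose steps are independent with law $D$, and write $\E$ for its expectation. Let $K_{[a,b]}$ be the indicator that $S_a,\dots,S_b$ are distinct, and put
\[
 c_n(x)=\E\big[K_{[0,n]};\,S_n=x\big],\qquad c_n=\sum_x c_n(x).
\]
The $n$-step \emph{self-avoiding walk} is $(S_0,\dots,S_n)$ conditioned on $K_{[0,n]}=1$. Its law is $\Q_n$, with expectation $\langle\cdot\rangle_n$.

\paragraph{Two-point function.}
Set $G_z(x)=\sum_{n\ge0}c_n(x)z^n$ and $\chi(z)=\sum_{n\ge0}c_nz^n$, and let $z_c$ be the radius of convergence of $\chi$. The \emph{lace expansion coefficients} $\pi_m$ are the functions on $\Zd$ determined recursively by
\begin{equation}\label{eq:rec}
 c_n(x)=\sum_{m=1}^n(\pi_m*c_{n-m})(x),\qquad n\ge1 .
\end{equation}
Our Fourier transform is $\hat g(k)=\sum_x g(x)\e^{ik\cdot x}$.

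\paragraph{The step distribution.}
Fix $\alpha>0$ and write $\am=\alpha\wedge2$. Let $h\colon\Rd\to[0,\infty)$ be bounded and invariant under the symmetries of the lattice, with $h(x)\sim c_h|x|^{-d-\alpha}$ as $|x|\to\infty$ for some $c_h>0$. For $L\ge1$, take
\[
 D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)} .
\]
As in \cite{H}, we set $h(0)=0$, which does not affect $\Q_n$. Then $\pi_1=D$, and every $\pi_m$ has the symmetries of the lattice. The further assumptions on $h$ in \cite{H} (continuity almost everywhere, and full rotation invariance if $\alpha\le2$) will not be needed. Define
\[
 \psi(k)=1-\hat D(k),\qquad
 \beta^2=\int_{[-\pi,\pi]^d}\frac{\hat D(k)^2}{\psi(k)^2}\,\frac{\dd k}{(2\pi)^d}.
\]

\begin{lemma}[Properties of $D$]\label{lem:D}
\textup{(i)} For each $L$ there is $v_\alpha>0$ such that, as $k\to0$,
\[
 \psi(k)\sim v_\alpha|k|^{\am}\quad\text{if }\alpha\ne2,\qquad
 \psi(k)\sim v_2|k|^2\log(1/|k|)\quad\text{if }\alpha=2.
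\]
\textup{(ii)} If $d>2\am$, or if $d=4$ and $\alpha=2$, then $\beta^2=O(L^{-d})$.
\end{lemma}

These facts about random walk are known \cite{CS08,CS19,H}, and we prove them in Appendix~\ref{app}. For $n\ge2$ let
\[
 f_n=(v_\alpha n)^{-1/\am}\quad\text{if }\alpha\neq2,\qquad
 f_n=(v_2\,n\log\sqrt n)^{-1/2}\quad\text{if }\alpha=2.
\]
Part (i) gives
\begin{equation}\label{eq:scale}
 n\,\psi(f_nk)\to|k|^\am\qquad(k\in\Rd).
\end{equation}
Outside the appendix, $C$ denotes a finite constant that may depend on $D$ and may change from line to line.

\subsection{Convergence to Brownian motion and $\alpha$-stable processes}

Let $Y$ be the c\`adl\`ag L\'evy process in $\Rd$ whose value at time $t$ has characteristic function $\exp\{-t|k|^\am/(2d)\}$. It is a Brownian motion if $\alpha\ge2$, and is $\alpha$-stable otherwise. Define
\begin{equation}\label{eq:K}
 K_\alpha=\Big(1+\sum_{m\ge2}\sum_x m\,\pi_m(x)z_c^{m-1}\Big)^{-1}\times
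 \begin{cases}
 1,&\alpha\le2,\\[1mm]
 \displaystyle 1+\frac1{2dz_cv_\alpha}\sum_{m\ge2}\sum_x|x|^2\pi_m(x)z_c^m,&\alpha>2,
 \end{cases}
\end{equation}
and
\[
 X_n(t)=(2dK_\alpha)^{-1/\am}f_n\,S_{\lfloor nt\rfloor},\qquad t\in[0,1].
\]

\begin{theorem}[Invariance principle]\label{thm:main}
Suppose that $d>2\am$, or that $d=4$ and $\alpha=2$, and let $L$ be large enough that $\beta\le10^{-5}$. Then the series in \eqref{eq:K} converge absolutely, $K_\alpha\in[\frac35,\frac53]$, and the law of $X_n$ under $\Q_n$ converges weakly to the law of $Y$ in the Skorokhod space $D([0,1],\Rd)$.
\end{theorem}

For $d>2\am$ this is the main theorem of Heydenreich \cite{H}, with the same normalisation. We first identify the limit. The case $N=1$ of the next statement is the limit law of the endpoint.

\begin{theorem}[Finite-dimensional distributions]\label{thm:fdd}
Under the hypotheses of Theorem~\ref{thm:main}, for all $0=t_0<t_1<\dots<t_N=1$ and $\kappa_1,\dots,\kappa_N\in\Rd$,
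\[
 \Big\langle\exp\Big\{if_n\sum_{r=1}^N\kappa_r\cdot\big(S_{\lfloor nt_r\rfloor}-S_{\lfloor nt_{r-1}\rfloor}\big)\Big\}\Big\rangle_n
 \longrightarrow\exp\Big\{-K_\alpha\sum_{r=1}^N|\kappa_r|^\am(t_r-t_{r-1})\Big\}.
\]
\end{theorem}

The mean-$r$ displacement, which is an input to the proof in \cite{H}, is a by-product here. (Chen and Sakai \cite{CS11} treat the larger range $r<\alpha$.)

\begin{cor}[Mean-$r$ displacement]\label{cor:r}
Under the same hypotheses, $f_n^r\langle|S_n|^r\rangle_n$ has a positive and finite limit for every $r\in(0,\am)$.
\end{cor}

\subsection{Discussion and related work}

The lace expansion is due to Brydges and Spencer \cite{BS}. For nearest-neighbour self-avoiding walk, the Brownian limit was obtained by Slade \cite{S89} in high dimensions and by Hara and Slade \cite{HS} for $d\ge5$; see also \cite[Chapter 6]{MS}. The later simplifications \cite{BHK,S22}, and the approach without lace expansion in \cite{DMPS}, concern the two-point function rather than the law of the path.

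The proof in \cite{H} takes the expansion, the diagrammatic estimates and the infrared bound from \cite{HHS,S06}. It then has four further steps:
\begin{enumerate}
\item a moment of order $1+\varepsilon$ in time for $\pi_m$, proved with fractional derivatives, and a Tauberian lemma to pass from $\hat G_z$ to $\hat c_n$;
\item a higher spatial moment for $\pi_m$, proved with doubly weighted diagrams and the fractional derivatives of \cite{CS09};
\item an induction on the number $N$ of times, based on a second form of the expansion;
\item a separate analysis of the mean-$r$ displacement, used for tightness.
\end{enumerate}
We need none of these. The point of this paper is that the two basic estimates \eqref{eq:time} and \eqref{eq:space}, which come with the convergence of the expansion, already suffice. We allow the Fourier variable to change from step to step, and treat \eqref{eq:rec} as a perturbation of the renewal equation at $k=0$. The resulting identity (Lemma~\ref{lem:volterra}) replaces steps 1, 3 and 4. Dominated convergence replaces step 2.

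Since no spare power of $m$ or $|x|$ is required, the proof also applies when $d=4$ and $\alpha=2$. Chen and Sakai \cite{CS19} observed that $\beta$ is small in that case and found the asymptotics of $G_{z_c}$, but we know of no earlier proof of the scaling limit. On the other hand, we obtain no rate for the convergence of $c_nz_c^n$, whereas \cite{H} does.

Several ingredients are borrowed. Section~\ref{sec:lace} is a condensed version of the standard theory in \cite[Chapters 3--5]{S06} and \cite{HHS}, whose trigonometric weights and second differences come from \cite{BCHSS}. We include it so that no result on self-avoiding walk has to be quoted. Lemma~\ref{lem:renewal} is the classical Wiener-algebra proof of the renewal theorem \cite{EFP}. The closest precedent for our use of it is the treatment of $c_n$ by Bolthausen and Ritzmann \cite{BR}. That paper and the inductive method of \cite{vdHS} also avoid Tauberian theorems, but they use polynomial decay of the coefficients and finite variance. Deducing tightness from submultiplicativity and Billingsley's criterion follows \cite{H,MS}.

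\section{Finite-dimensional distributions: Proof of Theorem \ref{thm:fdd}}\label{sec:fdd}

\subsection{Overview of the proof}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. All that we need from the lace expansion is the following proposition, which is proved in Section~\ref{sec:lace}.

\begin{prop}\label{prop:lace}
There are bounded functions $J_m$ of $(\xi_1,\dots,\xi_m)$, with $J_1=1$ almost surely, such that
\begin{equation}\label{eq:KJ}
 K_{[0,n]}=\sum_{m=1}^nJ_m\,K_{[m,n]}\qquad(n\ge1).
\end{equation}
Moreover $z_c\le\frac43$ and $\sum_{m\ge1}z_c^m\,\E J_m=1$. At $z=z_c$,
\begin{align}
 \sum_{m\ge2}m\,z^m\,\E|J_m|&\le\frac z4,\label{eq:time}\\
 \sum_{m\ge2}z^m\,\E\big[|J_m|(1-\cos k\cdot S_m)\big]&\le\frac z4\,\psi(k)\qquad(k\in\Rd).\label{eq:space}
\end{align}
If $\alpha\le2$, the left side of \eqref{eq:space} is $o(\psi(k))$ as $k\to0$.
\end{prop}

Since $J_m$ and $K_{[m,n]}$ depend on disjoint sets of steps, comparing \eqref{eq:KJ} with \eqref{eq:rec} shows that $\pi_m(x)=\E[J_m;S_m=x]$. Write
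\[
 q_n=c_nz_c^n,\qquad a_m=z_c^m\,\E J_m,\qquad
 \Delta_m(k)=z_c^m\sum_x\pi_m(x)(1-\cos k\cdot x).
\]
We first find the limits of $q_n$ and of $n\Delta_m(f_nk)$. We then express the characteristic function of the path through these quantities.

\subsection{The renewal equation}

\begin{lemma}\label{lem:renewal}
We have $1\le q_n\le\frac32$, and $q_n\to\Xi:=(\sum_{m\ge1}ma_m)^{-1}$.
\end{lemma}

\begin{proof}
The lower bound follows from $c_{n+m}\le c_nc_m$. By \eqref{eq:rec},
\begin{equation}\label{eq:ren}
 q_n-\sum_{m=1}^na_mq_{n-m}=\delta_{n,0}.
\end{equation}
Let $r_j=\sum_{m>j}a_m$ and $R(s)=\sum_{j\ge0}r_js^j$. Then $r_0=1$ and $1-\sum_ma_ms^m=(1-s)R(s)$. So \eqref{eq:ren} says that the $q_n$ are the partial sums of the Taylor coefficients of $1/R$. By \eqref{eq:time}, $\sum_{j\ge1}|r_j|\le\frac13$. Hence the coefficients of $1/R=\sum_{l\ge0}(1-R)^l$ have $\ell^1$ norm at most $\frac32$, and their sum is $1/R(1)=\Xi$.
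\end{proof}

\begin{lemma}\label{lem:Delta}
The series in \eqref{eq:K} converge absolutely, and $K_\alpha\in[\frac35,\frac53]$. There is a summable sequence $(\sigma_m)$ with $\Xi\sum_m\sigma_m=K_\alpha$ such that, for every $k\in\Rd$,
\begin{equation}\label{eq:Delta}
 \sum_{m\ge1}\big|\,n\Delta_m(f_nk)-\sigma_m|k|^\am\big|\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta_1=z_c\psi$, we take $\sigma_1=z_c$ and use \eqref{eq:scale}. If $\alpha\le2$, the last assertion of Proposition~\ref{prop:lace} gives \eqref{eq:Delta} with $\sigma_m=0$ for $m\ge2$.

Let $\alpha>2$. Divide \eqref{eq:space} by $|k|^2$ and let $k\to0$ along each coordinate axis. Fatou's lemma gives
\[
 \frac1{2dv_\alpha}\sum_{m\ge2}\sum_x|x|^2|\pi_m(x)|z_c^m\le\frac{z_c}4 .
\]
Now $n(1-\cos f_nk\cdot x)$ is bounded by $(k\cdot x)^2/(2v_\alpha)$ and converges to it. Dominated convergence and lattice symmetry give \eqref{eq:Delta} with $\sigma_m=(2dv_\alpha)^{-1}z_c^m\sum_x|x|^2\pi_m(x)$ for $m\ge2$.

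In both cases $\Xi\sum_m\sigma_m$ is the expression \eqref{eq:K}. Both $\sum_m\sigma_m$ and, by \eqref{eq:time}, $\Xi^{-1}$ lie in $[\frac34z_c,\frac54z_c]$.
\end{proof}

\subsection{A Volterra equation}

Fix $n$ and $k_1,\dots,k_n\in\Rd$. For $0\le j\le n$ and $1\le m\le p\le n$, set
\[
 u_j=z_c^{n-j}\,\E\Big[K_{[j,n]}\,\e^{i\sum_{l=j+1}^nk_l\cdot\xi_l}\Big],\qquad
 \Delta_{p,m}=z_c^m\,\E\Big[J_m\Big(1-\e^{i\sum_{l=1}^mk_{p-m+l}\cdot\xi_l}\Big)\Big].
\]
Then $|u_j|\le q_{n-j}\le\frac32$. Also $\Delta_{p,m}=\Delta_m(k_p)$ whenever $k_{p-m+1}=\dots=k_p$, because $\pi_m$ is even.

\begin{lemma}\label{lem:volterra}
For $0\le j\le n$,
\begin{equation}\label{eq:volterra}
 u_j=q_{n-j}-\sum_{p=j+1}^nu_p\sum_{m=1}^{p-j}q_{p-j-m}\,\Delta_{p,m}.
\end{equation}
\end{lemma}

\begin{proof}
We have $u_n=1$. For $l<n$, apply \eqref{eq:KJ} to the walk from time $l$ onwards and use independence. Together these give
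\[
 u_l-\sum_{m=1}^{n-l}a_mu_{l+m}=\delta_{l,n}-\sum_{m=1}^{n-l}\Delta_{l+m,m}\,u_{l+m}\qquad(0\le l\le n).
\]
Multiply by $q_{l-j}$ and sum over $l=j,\dots,n$. By \eqref{eq:ren}, the left side becomes $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fdd}]
Let $\kappa(s)=\kappa_r$ for $s\in(t_{r-1},t_r]$, and take $k_l=f_n\kappa(l/n)$. The expectation in the theorem is then $u_0/q_n$. Constants in this proof may depend on $\kappa$.

We first replace $\Delta_{p,m}$ by $\Delta_m(k_p)$ in \eqref{eq:volterra}. For given $m$, the two differ for at most $Nm$ values of $p$. The total error is therefore at most
\[
 C\sum_{m\ge1}m\,z_c^m\,\E\Big[|J_m|\min\Big\{1,\,f_n\sum_{l\le m}|\xi_l|\Big\}\Big],
\]
which tends to $0$ by \eqref{eq:time} and dominated convergence. With $U_n(t)=u_{\lceil nt\rceil}$, we obtain
\begin{equation}\label{eq:Un}
 U_n(t)=q_{n-\lceil nt\rceil}-\int_t^1g_n(t,s)\,U_n(s)\,\dd s+o(1),
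\end{equation}
where, with $j=\lceil nt\rceil$ and $p=\lceil ns\rceil$,
\[
 g_n(t,s)=\sum_{m=1}^{p-j}q_{p-j-m}\;n\Delta_m(k_p).
\]
By Lemmas~\ref{lem:renewal} and \ref{lem:Delta}, the $g_n$ are uniformly bounded, and $g_n(t,s)\to K_\alpha|\kappa(s)|^\am$ for every $s>t$ outside $\{t_1,\dots,t_N\}$. The limiting equation
\begin{equation}\label{eq:U}
 U(t)=\Xi-\int_t^1K_\alpha|\kappa(s)|^\am\,U(s)\,\dd s
\end{equation}
is solved by $U(t)=\Xi\exp\{-K_\alpha\int_t^1|\kappa(s)|^\am\,\dd s\}$.

Let $\varepsilon(t)=\limsup_n|U_n(t)-U(t)|$, a bounded measurable function. Subtracting \eqref{eq:U} from \eqref{eq:Un} and using Fatou's lemma gives $\varepsilon(t)\le C\int_t^1\varepsilon(s)\,\dd s$ for all $t\in[0,1)$. By Gr\"onwall's inequality, $\varepsilon$ vanishes on $[0,1)$. In particular $u_0/q_n\to U(0)/\Xi$, which is the claim.
\end{proof}

\section{The lace expansion coefficients: Proof of Proposition \ref{prop:lace}}\label{sec:lace}

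\subsection{The expansion}

For $a<b<c$, let $T_{a,b,c}$ be the indicator that $c$ is the first time after $b$ at which the walk visits $\{S_a,\dots,S_{b-1}\}$. Two consecutive self-avoiding paths fail to form a self-avoiding path exactly when such a visit occurs. Thus, for $a<b\le n$,
\[
 K_{[a,n]}=K_{[a,b]}K_{[b,n]}-\sum_{c=b+1}^nK_{[a,b]}\,T_{a,b,c}\,K_{[b,n]} .
\]
Start with $(a,b)=(0,1)$. In each term of the sum, expand the factor $K_{[b,n]}$ by the same identity with $(b,c)$ in place of $(a,b)$, and repeat. This terminates because the times increase. It gives \eqref{eq:KJ} with $J_m=\sum_{N\ge0}(-1)^NJ_m^{(N)}$, where
\begin{equation}\label{eq:JN}
 J_m^{(N)}=\sum_{0=t_0<1=t_1<\dots<t_{N+1}=m}\ \prod_{j=0}^NK_{[t_j,t_{j+1}]}\prod_{j=1}^NT_{t_{j-1},t_j,t_{j+1}} .
\end{equation}
The term $N=0$ occurs only for $m=1$, and $J_1=K_{[0,1]}=1$ almost surely.

\subsection{Diagrammatic bounds}

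Put $H_z(x)=G_z(x)-\delta_{0,x}$ and
\[
 B(z)=\|H_z\|_2,\qquad
 M(z)=\sup_{x}\ \sup_{k:\,\psi(k)>0}\frac{(1-\cos k\cdot x)H_z(x)}{\psi(k)} .
\]
We often omit the argument $z$. The triangle inequality for $|1-\e^{i\theta}|$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cos}
 1-\cos(\theta_1+\dots+\theta_n)\le n\sum_{l=1}^n(1-\cos\theta_l).
\end{equation}

\begin{lemma}\label{lem:diagram}
Suppose that $B(z)\le1$, and let $N\ge1$. Then
\begin{align}
 \sum_mm\,z^m\,\E J_m^{(N)}&\le2(2N-1)\,z\,(2B)^N,\label{eq:d1}\\
 \sum_mz^m\,\E\big[J_m^{(N)}(1-\cos k\cdot S_m)\big]&\le\sum_y\nu_N(y)\,(1-\cos k\cdot y)H(y),\label{eq:d2}
\end{align}
where $\nu_N\ge0$ does not depend on $k$, and $\|\nu_N\|_1\le(N-1)^2z(2B)^{N-1}$.
\end{lemma}

\begin{proof}
Consider a nonzero term of \eqref{eq:JN}, and put $y_j=S_{t_{j+1}}-S_{t_j}$ for $1\le j\le N$. The first factor $T$ forces $S_{t_2}=0$, so
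\begin{equation}\label{eq:Sm}
 S_m=y_2+\dots+y_N .
\end{equation}
The other factors $T$ give times $s_j\in[t_j,t_{j+1})$ with $S_{s_j}=S_{t_{j+2}}$, for $1\le j\le N-1$. Cutting at all the times $t_j$ and $s_j$ splits the walk into $2N$ self-avoiding pieces. In order, they are:
\begin{itemize}
\item the first step, with displacement $-y_1$;
\item for each $j=1,\dots,N-1$, a piece with displacement $y_j+y_{j+1}$, followed by a piece of positive length with displacement $-y_{j+1}$;
\item a last piece of positive length, with displacement $y_N$.
\end{itemize}
Drop all other constraints and sum over the lengths of the pieces. With the convention $y_{N+1}=0$, this bounds $\sum_mz^m\E J_m^{(N)}$ by
\begin{equation}\label{eq:chain}
 \sum_{y_1,\dots,y_N}\ \prod_{j=1}^N\phi_{2j-1}(y_j)\,\phi_{2j}(y_j+y_{j+1}),
\end{equation}
where $\phi_1=zD$, $\ \phi_2=\phi_4=\dots=\phi_{2N-2}=G$, and $\phi_3=\phi_5=\dots=\phi_{2N-1}=\phi_{2N}=H$.

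We claim that if one factor $\phi_r$ with $r\ge2$ is replaced by a function $\phi\ge0$, then \eqref{eq:chain} is at most
\begin{equation}\label{eq:marked}
 \|\phi_1\|_1\,\|\phi\|_\infty\prod_{l\ne1,r}\|\phi_l\|_2\le z\,\|\phi\|_\infty(2B)^{N-1}.
\end{equation}
To see this, bound $\phi$ by its supremum and let $j=\lceil r/2\rceil$. Sum over $y_j,y_{j-1},\dots,y_2$, and then over $y_{j+1},\dots,y_N$, in this order. When its turn comes, each variable occurs in exactly two remaining factors, and Cauchy--Schwarz bounds the sum by the product of their $\ell^2$ norms. Finally, sum $\phi_1$ over $y_1$. The inequality in \eqref{eq:marked} holds because at least $N-1$ of the $2N-2$ norms equal $B$, and all are at most $2$.

For \eqref{eq:d1}, note that $m\le2(m-1)$, and that $m-1$ is the total length of the pieces $2,\dots,2N$. Weighting one piece by its length replaces its factor by $\sum_nnc_n(x)z^n$. Since $nc_n(x)\le\sum_{l=1}^n(c_l*c_{n-l})(x)$, this is at most $(H*G)(x)\le2B$. Now apply \eqref{eq:marked} to each of the $2N-1$ pieces.

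For \eqref{eq:d2}, by \eqref{eq:Sm} and \eqref{eq:cos} it suffices to insert the weight $(N-1)\sum_{j=2}^N(1-\cos k\cdot y_j)$ in \eqref{eq:chain}. Let $\nu_{N,j}(y)$ be the sum \eqref{eq:chain} with $y_j=y$ held fixed and the factor $\phi_{2j-1}(y_j)=H(y)$ deleted. Then \eqref{eq:d2} holds with $\nu_N=(N-1)\sum_{j=2}^N\nu_{N,j}$. The bound on $\|\nu_N\|_1$ is \eqref{eq:marked} with $\phi\equiv1$.
\end{proof}

Set $\theta(z)=B(z)(1+M(z))$. If $\theta(z)\le10^{-2}$, then $2B$ and $2BM$ are both at most $\frac1{50}$. Summing Lemma~\ref{lem:diagram} over $N$ then shows that
\begin{equation}\label{eq:implies}
 \theta(z)\le10^{-2}\quad\Longrightarrow\quad\text{\eqref{eq:time} and \eqref{eq:space} hold at $z$.}
\end{equation}

\subsection{The bootstrap}

\begin{lemma}\label{lem:boot}
If $0\le z<z_c$ and $\theta(z)\le10^{-2}$, then $z\le\frac43$ and $\theta(z)\le400\beta$.
\end{lemma}

\begin{proof}
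Let $A=zD+\sum_{m\ge2}z^m\pi_m$, which is even and, by \eqref{eq:implies}, summable. By \eqref{eq:rec}, $\hat G=1/F$ with $F=1-\hat A$. From \eqref{eq:time} we get $0<1/\chi=F(0)\le1-\frac34z$, so $z\le\frac43$. From \eqref{eq:space} we get
\begin{equation}\label{eq:A}
 \sum_x|A(x)|(1-\cos k\cdot x)\le2\psi(k),\qquad
 F(k)\ge\frac1\chi+\frac34z\,\psi(k)\ge\frac14\psi(k).
\end{equation}
The last inequality is clear for $z\ge\frac12$. For $z<\frac12$, use $1/\chi\ge1-z$ and $\psi\le2$. Since $0\le H\le zD*G$, Parseval's identity now gives $B\le\frac{16}3\beta$.

To bound $M$, fix $k$, and write $F=F(\ell)$ and $F_\pm=F(\ell\pm k)$. Then $F_\pm=F+\mu\pm\eta$, where
\[
 \mu=\sum_xA(x)\cos(\ell\cdot x)(1-\cos k\cdot x),\qquad
 \eta=\sum_xA(x)\sin(\ell\cdot x)\sin(k\cdot x).
\]
By \eqref{eq:A}, Cauchy--Schwarz and $\sin^2t\le2(1-\cos t)$,
\[
 |\mu|\le2\psi(k),\qquad \eta^2\le16\,\psi(k)\psi(\ell)\le64\,\psi(k)F .
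\]
The Fourier transform of $(1-\cos k\cdot x)H(x)=(1-\cos k\cdot x)G(x)$ at $\ell$ is
\[
 \frac1F-\frac12\Big(\frac1{F_+}+\frac1{F_-}\Big)
 =\frac\mu2\Big(\frac1{FF_+}+\frac1{FF_-}\Big)-\frac{\eta^2}{FF_+F_-}.
\]
By Cauchy--Schwarz and Parseval, the average of its absolute value over $\ell\in[-\pi,\pi]^d$ is at most $66\,\psi(k)\|G\|_2^2$. Hence $M\le66(1+B^2)\le67$, and $\theta\le\frac{16}3\cdot68\,\beta\le400\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lace}]
For $z<z_c$, both $B$ and $M$ are finite. Indeed $B\le\chi$, and \eqref{eq:cos} gives
\[
 \sum_x(1-\cos k\cdot x)\,c_n(x)\le n\,\psi(k)\sum_{l=1}^nc_{l-1}c_{n-l},
\]
so that $M\le z\,(z\chi^2)'$. Both functions are convex and nondecreasing in $z$, and hence continuous on $[0,z_c)$. Now $\theta(0)=0$, and by Lemma~\ref{lem:boot} the function $\theta$ takes no value in $(400\beta,10^{-2}]$. This interval is nonempty, so $\theta\le10^{-2}$ on $[0,z_c)$, and $z_c\le\frac43$. By monotone convergence $\theta(z_c)\le10^{-2}$, and \eqref{eq:implies} gives \eqref{eq:time} and \eqref{eq:space} at $z_c$.

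Submultiplicativity gives $c_n\ge z_c^{-n}$, so $\chi(z)\to\infty$ as $z\uparrow z_c$. Taking this limit in $1/\chi(z)=1-\sum_mz^m\E J_m$ yields $\sum_mz_c^m\E J_m=1$.

Finally, let $\alpha\le2$ and $z=z_c$. By \eqref{eq:d2}, the left side of \eqref{eq:space} divided by $\psi(k)$ is at most
\[
 \sum_y\nu(y)\,\frac{(1-\cos k\cdot y)H(y)}{\psi(k)},\qquad\text{where }\nu=\sum_{N\ge1}\nu_N\in\ell^1(\Zd).
\]
The fraction is bounded by $M(z_c)<\infty$. For each fixed $y$ it tends to $0$ as $k\to0$, because $|k|^2=o(\psi(k))$ by Lemma~\ref{lem:D}(i). Dominated convergence completes the proof.
\end{proof}

\section{Tightness}

We use the following standard criterion. It is stated in \cite{Bil} for real-valued paths, and the proof there applies unchanged in $\Rd$.

\begin{prop}[{\cite[Theorem 13.5]{Bil}}]\label{prop:bil}
Let $X_n$ and $Y$ be c\`adl\`ag processes on $[0,1]$. Suppose that the finite-dimensional distributions of $X_n$ converge to those of $Y$, and that $Y(1)-Y(1-\delta)\to0$ in probability as $\delta\downarrow0$. Suppose also that there are $a>1$, $b\ge0$ and $C$ such that
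\[
 \mathbb P\big(|X_n(s)-X_n(r)|\wedge|X_n(t)-X_n(s)|\ge\lambda\big)\le C\lambda^{-b}(t-r)^a
\]
for all $n$, all $0\le r\le s\le t\le1$ and all $\lambda>0$. Then $X_n$ converges in distribution to $Y$ in the Skorokhod topology.
\end{prop}

\begin{lemma}\label{lem:tail}
For $n\ge2$, $0\le m\le n$ and $\lambda>0$,
\[
 p_m(\lambda):=\Q_m\big(f_n|S_m|\ge\lambda\big)\le C\,\frac mn\,\lambda^{-\am}(1+\log_+\lambda).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:volterra} to a walk of length $m$, with $j=0$ and all $k_l$ equal to $k$. Since $\sum_l|\Delta_l(k)|\le2\psi(k)$ by \eqref{eq:space}, and $1\le q_l\le\frac32$, we get
\[
 \big|1-\langle\e^{ik\cdot S_m}\rangle_m\big|\le5m\,\psi(k).
\]
A real random variable $Z$ with characteristic function $\varphi$ satisfies $\mathbb P(|Z|\ge\rho)\le\frac\rho2\int_{-2/\rho}^{2/\rho}(1-\varphi(s))\,\dd s$. Applying this to each coordinate of $f_nS_m$, with $\rho=\lambda/\sqrt d$, gives
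\[
 p_m(\lambda)\le C\,\frac mn\sup_{|k|\le2\sqrt d/\lambda}n\,\psi(f_nk).
\]
By Lemma~\ref{lem:D}(i) and $\psi\le2$, for all $k$ and $n\ge2$ we have $n\psi(f_nk)\le C|k|^\am$ if $\alpha\ne2$, and $n\psi(f_nk)\le C|k|^2(1+\log_+(1/|k|))$ if $\alpha=2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:Delta} contains the assertions about $K_\alpha$. By Theorem~\ref{thm:fdd}, the finite-dimensional distributions of $X_n$ converge to those of $Y$, and $Y$ is continuous in probability. It remains to check the bound in Proposition~\ref{prop:bil}.

Lemma~\ref{lem:tail} implies that
\[
 p_m(\lambda)\le C(m/n)^{3/4}\lambda^{-3\am/4}.
\]
This is immediate for $\lambda\ge1$, and for $\lambda<1$ it follows from $p_m\le p_m^{3/4}$.

Let $a=\lfloor nr\rfloor$, $b=\lfloor ns\rfloor$ and $c=\lfloor nt\rfloor$. If $t-r<1/n$, one of the two increments vanishes and there is nothing to prove. Otherwise $c-a\le2n(t-r)$. Using $K_{[0,n]}\le K_{[0,a]}K_{[a,b]}K_{[b,c]}K_{[c,n]}$ and Lemma~\ref{lem:renewal},
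\begin{align*}
 \Q_n\big(f_n|S_b-S_a|\wedge f_n|S_c-S_b|\ge\lambda\big)
 &\le\frac{q_a\,q_{b-a}\,q_{c-b}\,q_{n-c}}{q_n}\;p_{b-a}(\lambda)\,p_{c-b}(\lambda)\\
 &\le C\lambda^{-3\am/2}(t-r)^{3/2}.
\end{align*}
Since $X_n(t)$ is a constant multiple of $f_nS_{\lfloor nt\rfloor}$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:r}]
By Theorem~\ref{thm:fdd}, $f_nS_n$ converges in distribution to $(2dK_\alpha)^{1/\am}Y(1)$. By Lemma~\ref{lem:tail} with $m=n$, the variables $|f_nS_n|^r$ are uniformly integrable for $r<\am$.
\end{proof}

\appendix
\section{The step distribution: Proof of Lemma \ref{lem:D}}\label{app}

\paragraph{Part (i).}
For fixed $L$ we have $D(x)\sim c'|x|^{-d-\alpha}$ for some $c'>0$, and $\psi(k)=\sum_x(1-\cos k\cdot x)D(x)$.

If $\alpha>2$, dominated convergence and lattice symmetry give the claim with $v_\alpha=\frac1{2d}\sum_x|x|^2D(x)$.

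If $\alpha=2$, the terms with $|x|>1/|k|$ contribute $O(|k|^2)$. So does the error made by replacing $1-\cos k\cdot x$ with $\frac12(k\cdot x)^2$ in the remaining terms. By symmetry,
\[
 \psi(k)=\frac{|k|^2}{2d}\sum_{|x|\le1/|k|}|x|^2D(x)+O(|k|^2),
\]
and the sum is asymptotic to a positive multiple of $\log(1/|k|)$.

If $\alpha<2$, write $k=|k|\omega$ and $y=|k|x$. Then
\[
 |k|^{-\alpha}\psi(k)=\sum_{y\in|k|\Zd}|k|^d\,(1-\cos\omega\cdot y)\,|k|^{-d-\alpha}D(y/|k|).
\]
This is the integral of a step function dominated by $C\min\{1,|y|^2\}|y|^{-d-\alpha}$. Along any sequence $k\to0$ for which $\omega$ converges, dominated convergence and a rotation of the limiting integral give the limit $v_\alpha=c'\int_{\Rd}(1-\cos y_1)|y|^{-d-\alpha}\,\dd y$.

\paragraph{Part (ii).}
Here the constants $c,C>0$ do not depend on $L$. The assumptions on $h$ give $cL^d\le\sum_yh(y/L)\le CL^d$. Hence $\|D\|_\infty\le CL^{-d}$, and there is $R\ge1$, independent of $L$, such that $D(x)\ge cL^\alpha|x|^{-d-\alpha}$ for $|x|\ge RL$.

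For $j\ge0$ let $r_j=2^{j+1}\lceil RL\rceil$. The cubes $\Lambda_j=\{r_j+1,\dots,2r_j\}^d$ are disjoint, and $D\ge c\,2^{-j\alpha}|\Lambda_j|^{-1}$ on $\Lambda_j$. For integers $r\ge2$ and $|t|\le\pi$, the Dirichlet kernel satisfies
\[
 \Big|\frac{\sin(rt/2)}{r\sin(t/2)}\Big|\le1-c\min\{1,r|t|\}^2 .
\]
Indeed, if $r|t|\ge2\pi$, the left side is at most $\frac12$. Otherwise it equals $\frac1r\sum_{l=1}^r\cos((l-\frac{r+1}2)t)$, and we use $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$.

Let $k\in[-\pi,\pi]^d$ and $s=L|k|$. The average of $\e^{ik\cdot x}$ over $\Lambda_j$ has modulus equal to a product of $d$ such kernels. Applying the bound to the largest coordinate of $k$ gives
\[
 \psi(k)\ge c\sum_{j\ge0}2^{-j\alpha}\min\{1,2^js\}^2 .
\]
Thus $\psi(k)\ge c$ for $s\ge1$. For $s\le1$ we get $\psi(k)\ge c\rho(s)$, where $\rho(s)=s^\am$ if $\alpha\ne2$ and $\rho(s)=s^2\log(\e/s)$ if $\alpha=2$. By Parseval's identity,
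\[
 \beta^2\le C\sum_xD(x)^2+CL^{-d}\int_0^1\frac{s^{d-1}}{\rho(s)^2}\,\dd s .
\]
The sum is at most $\|D\|_\infty\le CL^{-d}$. The integral is finite if $d>2\am$, and also if $d=4$ and $\alpha=2$. \qed

\end{document}
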